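# Provable Scattering with Neural Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural operators trained on Gaussian noise have been observed to predict quantum scattering off potentials unlike any in their training set. We prove a version of this statement with optimal exponents. In $d=1,2$ space dimensions, we construct a neural operator that is trained by one pass of stochastic gradient descent over $n$ Gaussian samples, with no knowledge of the Schrödinger equation. Its root-mean-square error is $n^{-r/d+o(1)}$ on every potential and wave function in a ball of the Sobolev space $H^r$. Any $r>0$ is allowed, so the result covers sharp-edged wells and double slits at arbitrary coupling. We also bound the error on all test inputs simultaneously, allow noisy and biased labels, and show that errors grow at most linearly in time. Matching lower bounds hold in the class of entire operators that the method learns.

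## A Scatterer Darkly

A particle on the unit torus $\mathbb T^d$ evolves over a time $T$ according to

$$
\Psi\mapsto S[V]\Psi,\qquad S[V]=e^{-iT(H_0+gV)},\qquad H_0=-\tfrac12\nabla^2 . \tag{1}
$$

Mizera [1] proposed learning the joint map $(V,\Psi)\mapsto S[V]\Psi$ with a neural operator [2,3]. A network trained only on Gaussian random fields reproduced wave packet scattering in $d=1$ and a double-slit pattern in $d=2$. The evidence consisted of these two examples, and the out-of-distribution error was singled out as the main open question. Universal approximation [4] does not answer it, because it says nothing about which operator the training data select.

Several partial answers have since appeared. Patel, Subedi and Tewari [5] obtain the error $n^{-r/d}$ on $H^r$ wave functions, with long-time bounds, for one fixed potential probed by $n$ chosen plane waves. Out-of-distribution rates for linear operators were derived in [6]. For non-linear holomorphic operators, approximation and in-distribution learning are well developed [7–10], and Hermite methods with tailored sampling are studied in [11].

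The closest work is that of Adcock, Brugiapaglia and Wang [12], who prove power-law extrapolation rates for holomorphic operators. They train on uniformly distributed coefficients and leave Gaussian training as an open problem. Applied to (1) in Fourier coordinates, their conditions require absolutely summable test coefficients, which excludes every potential with a sharp edge.

In this work we treat Gaussian training, varying potentials and sharp edges together, and we determine the optimal exponents. Table I gives the comparison for exact data.

| | Potential | Training inputs | Exponent $\gamma$ | Range |
|---|---|---|---|---|
| [1] | varies | Gaussian | no bound | two examples |
| [5] | fixed | chosen | $\alpha$ | $\alpha>0$ |
| [12] | varies | uniform | $\frac{\alpha-1/2}{2(\beta-\alpha)}$ | $\alpha>\frac12$ |
| Here, each test input | varies | Gaussian | $\alpha$ | $\alpha>0$ |
| Here, all inputs at once | varies | Gaussian | $\frac{2\alpha\beta}{2\beta+1}$ | $\alpha>0$ |

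*Table I. The error is $n^{-\gamma+o(1)}$, where $\alpha=r/d$ and the training coefficients decay as $j^{-\beta}$ with $\beta>\alpha+\frac12$. The third row is the power-law example of [12, Sec. 1.3], written for the test box $|u_j|\lesssim j^{-\alpha-1/2}$. Both of our exponents exceed it, although [12] also covers operators that are not entire.*

**Strategy.** We first prove a learning theorem for entire operators obeying a growth bound. Their Hermite series in the training variables converges far outside the typical training set, and gradient descent finds its coefficients accurately enough to exploit this. We then use a dispersive estimate to show that (1) is such an operator on the whole space of $L^2$ potentials. The lower bounds come last.

## Architecture

**Channels.** Let $e_1=1,e_2,\dots$ be the real trigonometric orthonormal basis, ordered by momentum, so that $k\asymp(1+|p_k|)^d$. An input $u=(V,\mathrm{Re}\,\Psi,\mathrm{Im}\,\Psi)$ is a sequence in $\ell^2$ whose entries $u_{3k-2},u_{3k-1},u_{3k}$ are the $e_k$-coefficients of the three channels. We write $\|\cdot\|$ for the $L^2$ or operator norm. The test set is

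$$
\mathcal B=\{u:\|u\|_\alpha\le R\},\qquad \|u\|_\alpha^2=\sum_j j^{2\alpha}u_j^2 .
$$

This norm is equivalent to that of $H^r$ with $r=\alpha d$.

**Training dataset.** We draw $n$ independent inputs, each with independent coordinates

$$
u_j\sim N(0,\sigma_j^2),\qquad \sigma_j=\sigma j^{-\beta},\qquad \beta>\alpha+\tfrac12 . \tag{2}
$$

The amplitude $\sigma>0$ may be arbitrarily small and the smoothness $\beta$ arbitrarily large. Averages over (2) define the norms $\|f\|_{(p)}=(\mathbb E\|f(u)\|^p)^{1/p}$.

For a target operator $F$, the labels are

$$
y=F(u)+\Delta(u)+\xi .
$$

Here $\Delta$ is a systematic solver error with $\|\Delta\|_{(4)}\le\delta_0$. The noise obeys $\mathbb E[\xi|u]=0$ and $\mathbb E[\|\xi\|^2|u]\le\delta^2$, and the pairs $(u,y)$ are independent and identically distributed. We take $\delta,\delta_0\in[0,1]$ and set

$$
\epsilon^2=n^{-2\beta}+\delta^2/n .
$$

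**Neural operator.** Let $h_k$ be the Hermite polynomials, orthonormal for the standard Gaussian. For a finitely supported multi-index $\nu$, define

$$
\Phi_\nu(u)=\prod_j h_{\nu_j}(u_j/\sigma_j),\qquad w(\nu)=\sum_j\nu_jw_j,\qquad w_j=\kappa+\lfloor\log_2j\rfloor ,
$$

where $\kappa=\lceil(\log_2\log n)/(4\beta)\rceil$. With $\Lambda_J=\{\nu:w(\nu)\le J\}$, the model is

$$
\mathcal N_c(u)=\sum_{\nu\in\Lambda_J}c_\nu\Phi_\nu(u),\qquad c_\nu\in L^2(\mathbb T^d). \tag{3}
$$

It has the branch–trunk form of [2], with a fixed branch and a trainable trunk. The logarithm in $w_j$ limits products of high momenta, and $\kappa$ limits the degree to $J/\kappa$. Neither linearity in $\Psi$ nor unitarity is imposed.

**Fourier layers.** Once the $c_\nu$ are truncated to $n$ modes, (3) can also be stored as a Fourier neural operator, by the constructions of [4,13]. With positional embeddings $\cos2\pi x_i$ and $\sin2\pi x_i$, every $e_k$ is a polynomial in the channels. A low-pass filter, multiplication by $e_k$ and a zero-mode Fourier layer then extract $u_j$. The rest of (3) is a pointwise polynomial. For the GELU activation $G$,

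$$
G(x)-G(-x)=x,\qquad \lambda^{-2}[G(\lambda x)+G(-\lambda x)]\to\sqrt{2/\pi}\,x^2
$$

locally uniformly as $\lambda\to0$, which supplies identities and products. Thus (3) is a limit, uniform on $\mathcal B$, of such networks of a fixed size polynomial in $n$.

**Loss function.** Split the data into $K=\lceil2\beta\log_2n\rceil$ batches of size $b=\lfloor n/K\rfloor$. Let $J$ be the largest integer with

$$
2^{J+3}\,18^{J/\kappa}\le b. \tag{4}
$$

Starting from $c=0$, take one gradient step per batch, with unit learning rate, on the loss $\frac1{2b}\sum\|y-\mathcal N_c(u)\|^2$:

$$
c_\nu\leftarrow c_\nu+\frac1b\sum_{(u,y)\in\text{batch}}\big(y-\mathcal N_c(u)\big)\Phi_\nu(u). \tag{5}
$$

Finally, keep only the terms in $\Lambda_L$, where $L=\min(J,\lfloor\log_2Y\rfloor)$, and call the result $\mathcal N$. The cutoff $Y$ is one of

$$
Y_{\rm test}=\min\big(\epsilon^{-1/\beta},\delta_0^{-1/\beta}\big),\qquad
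Y_{\sup}=\min\big(\epsilon^{-2/(2\beta+1)},\delta_0^{-1/\beta}\big).
$$

Both lie in $[1,n]$. The procedure does not depend on $\alpha$ or $R$, so one training run serves all test sets.

## Out-of-Distribution Error

We use two measures of error, with expectations taken over the training data:

$$
\mathcal E_{\rm test}^2=\sup_{v\in\mathcal B}\mathbb E\|\mathcal N(v)-F(v)\|^2,\qquad
\mathcal E_{\sup}^2=\mathbb E\sup_{v\in\mathcal B}\|\mathcal N(v)-F(v)\|^2 .
$$

The first controls every test distribution supported on $\mathcal B$. The second also controls inputs chosen after training.

Let $\mathcal C(A)$ be the class of entire maps $F$ from complex $\ell^2$ to $L^2(\mathbb T^d)$ with

$$
\|F(z)\|\le Ae^{A\rho(z)},\qquad \rho(z)=\sum_j\min(|z_j|,|z_j|^2). \tag{6}
$$

We will use the elementary bounds

$$
\rho(z)\le\|z\|^2,\qquad \|z\|\le1+2\rho(z),\qquad \rho(x+y+z)\le9[\rho(x)+\rho(y)+\rho(z)].
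$$

From now on $n$ is large in terms of $\beta$. We write $X\preceq X'$ for $X\le e^{C\log n/\log\log n}X'$, where $C$ depends only on $A,\alpha,\beta,\sigma,R$. Since $4^{\beta\kappa}\le C\sqrt{\log n}$ and $2^J\le n$,

$$
C^{J/\kappa}\preceq1,\qquad \exp(C\kappa4^{\beta\kappa})\preceq1,\qquad n\preceq2^J. \tag{7}
$$

**Theorem 1.** *For every $F\in\mathcal C(A)$, the cutoffs $Y_{\rm test}$ and $Y_{\sup}$ give, respectively,*

$$
\mathcal E_{\rm test}\preceq\epsilon^{\alpha/\beta}+\delta_0^{\alpha/\beta},\qquad
\mathcal E_{\sup}\preceq\epsilon^{2\alpha/(2\beta+1)}+\delta_0^{\alpha/\beta}. \tag{8}
$$

Setting $\delta=\delta_0=0$ gives the last two rows of Table I. The proof has four steps. It uses standard Gaussian facts that can be found in [14].

**Hermite tails.** Put $\hat F_\nu=\mathbb E[F\Phi_\nu]$ and $F_L=\sum_{\Lambda_L}\hat F_\nu\Phi_\nu$. We claim that for $L\le J$,

$$
\sup_{v\in\mathcal B}\|F(v)-F_L(v)\|\preceq2^{-\alpha L},\qquad
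\|F-F_L\|_{(4)}\preceq2^{-(\beta-1/2)L}. \tag{9}
$$

First, if $X$ has independent centered Gaussian coordinates with variances $s_j^2$, then for every $B>0$,

$$
\mathbb Ee^{B\rho(X)}\le\exp\Big(C_B\sum_js_j^2\Big). \tag{10}
$$

For a coordinate with $s_j\ge1$, this follows from $\mathbb Ee^{B|x|}\le2e^{B^2s_j^2/2}$. For $s_j\le1$, it follows from $e^{B\min(|x|,x^2)}\le1+Bx^2e^{B|x|}$.

Fix $0<a<\beta-\frac12$ and a real $v$ with $\|v\|_a<\infty$. Let $W,W'$ be independent samples of (2), and let $\zeta^w$ multiply the $j$-th coordinate by $\zeta^{w_j}$. Consider

$$
\mathcal G(\zeta)=\mathbb E\,F\big(W+\zeta^w(v+iW')\big),\qquad |\zeta|<2^a .
$$

On this disk $|\zeta^{w_j}|\le\Omega_j:=2^{a\kappa}j^a$. By (6) and (10), $\mathcal G$ is holomorphic and bounded by

$$
M(v)=Ae^{9A\rho(\Omega v)}\exp\Big(C4^{a\kappa}\sum_jj^{2a-2\beta}\Big).
$$

The law of $W+iW'$ is invariant under multiplication by a phase. The mean value property therefore gives $\mathcal G(1)=F(v)$.

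To find the Taylor coefficients, set $\tilde F(z)=\mathbb EF(W+z)$. This function is entire and bounded on balls, hence locally Lipschitz. For finitely supported $z$, shifting the Gaussian and using the Hermite generating function gives

$$
\tilde F(z)=\sum_\nu\hat F_\nu\prod_j\frac{(z_j/\sigma_j)^{\nu_j}}{\sqrt{\nu_j!}} .
$$

Coordinates with $w_j>k$ change $\tilde F(\zeta^w(v+iW'))$ only by $O(\zeta^{k+1})$, so this formula determines the coefficient of $\zeta^k$. For a standard Gaussian $x'$, one has $\mathbb E(x+ix')^m=\sqrt{m!}\,h_m(x)$. Averaging over $W'$ shows that the $k$-th coefficient of $\mathcal G$ is $\sum_{w(\nu)=k}\hat F_\nu\Phi_\nu(v)$. Cauchy's estimate now yields

$$
\|F(v)-F_L(v)\|\le M(v)\sum_{k>L}2^{-ak}.
$$

For $a=\alpha$ and $v\in\mathcal B$, we have $\rho(\Omega v)\le4^{\alpha\kappa}R^2$, so $M(v)\preceq1$. For $v$ drawn from (2), take $a=\beta-\frac12-\frac1\kappa$. Then $\sum_jj^{2a-2\beta}\le C\kappa$, and (10) gives $\mathbb EM(v)^4\le\exp(C\kappa4^{\beta\kappa})$. Together with (7), these two choices prove (9).

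**Size of the features.** We next show that

$$
|\Lambda_L|\le2^{1+L+L/\kappa},\qquad
\sup_{v\in\mathcal B}\sum_{\nu\in\Lambda_L}\Phi_\nu(v)^2\le C\,4^{(\beta-\alpha)L}. \tag{11}
$$

With $s=1+1/\kappa$,

$$
\sum_j2^{-sw_j}=\frac{2^{-\kappa-1}}{1-2^{-1/\kappa}}\le\kappa2^{-\kappa}\le\frac12 .
$$

Hence $|\Lambda_L|\le2^{sL}\prod_j(1-2^{-sw_j})^{-1}\le2^{sL+1}$.

For the second bound, put $t_j=4^{-(\beta-\alpha)w_j}\le(j+1)^{-2(\beta-\alpha)}$. Mehler's formula gives

$$
\sum_\nu4^{-(\beta-\alpha)w(\nu)}\Phi_\nu(v)^2
=\prod_j\frac{1}{\sqrt{1-t_j^2}}\exp\frac{t_jv_j^2}{(1+t_j)\sigma_j^2}
\le Ce^{R^2/\sigma^2}.
$$

Restricting the sum to $\Lambda_L$ proves (11).

**Learning.** The iteration (5) is a variance-reduction scheme of the kind analyzed in [15,16]. For extrapolation we need its error in each direction of coefficient space, and not only the total error.

Gaussian hypercontractivity states that a polynomial $q$ of degree at most $J/\kappa$ obeys

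$$
\|q\|_{(4)}^2\le\lambda\|q\|_{(2)}^2,\qquad\lambda=3^{J/\kappa}.
$$

Minkowski's inequality extends this to $L^2$-valued polynomials. By (4) and (11), $4\lambda^2|\Lambda_J|\le b$.

Let $f=F+\Delta$, and let $c^*$ be its Hermite coefficients on $\Lambda_J$. Define $\tau^2=\delta^2+2\lambda\|f-f_J\|_{(4)}^2$. Since $\|\Delta_J\|_{(4)}\le\sqrt\lambda\,\delta_0$, equations (7) and (9) give

$$
\tau^2\preceq\delta^2+\delta_0^2+n^{1-2\beta}.
$$

Condition on the current iterate $c$, and let $c'$ be the next one. By orthonormality, $c'$ has mean $c^*$. For a real unit vector $(q_\nu)$, put $q=\sum q_\nu\Phi_\nu$. Independence within the batch and Hölder's inequality give

$$
\mathbb E\Big\|\sum_\nu q_\nu(c'_\nu-c^*_\nu)\Big\|^2
\le\frac{\delta^2+\lambda\|f-\mathcal N_c\|_{(4)}^2}{b}
\le\frac{\tau^2+2\lambda^2\|c-c^*\|^2}{b}. \tag{12}
$$

Let $x_k$ be the value of $2\lambda^2\mathbb E\|c-c^*\|^2$ after $k$ steps. Summing (12) over a basis of vectors $q$ shows that $x_{k+1}\le(\tau^2+x_k)/2$. Also $x_0\le2\lambda^2\|f\|_{(2)}^2\preceq1$, so $x_{K-1}\preceq\tau^2+n^{-2\beta}$. Applying (12) to the last step, we find that the final coefficients satisfy

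$$
\mathbb E\Big\|\sum_\nu q_\nu(c_\nu-c^*_\nu)\Big\|^2\preceq\epsilon^2+\delta_0^2/n \tag{13}
$$

for every fixed unit vector $q$.

**Extrapolation.** For $v\in\mathcal B$, write

$$
\mathcal N(v)-F(v)=\sum_{\nu\in\Lambda_L}(c_\nu-c_\nu^*)\Phi_\nu(v)+\Delta_L(v)+\big(F_L(v)-F(v)\big),
$$

and note that $2^L\le Y\preceq2^L$. The last term is $\preceq Y^{-\alpha}$ by (9). The middle term is at most $CY^{\beta-\alpha}\delta_0$, by (11) and the Cauchy–Schwarz and Bessel inequalities.

For fixed $v$, we bound the first term by (13) with $q_\nu\propto\Phi_\nu(v)$ on $\Lambda_L$. For the supremum over $v$, we use Cauchy–Schwarz and sum (13) over the $|\Lambda_L|\preceq Y\le n$ coordinates. This gives

$$
\mathcal E_{\rm test}\preceq Y^{-\alpha}\big[1+Y^\beta(\epsilon+\delta_0)\big],\qquad
\mathcal E_{\sup}\preceq Y^{-\alpha}\big[1+Y^{\beta+1/2}\epsilon+Y^\beta\delta_0\big].
$$

With the respective cutoffs, each bracket is at most $3$. This proves Theorem 1. ∎

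## Wave Packets and Double Slits

**Theorem 2.** *For $d=1,2$ and any $g$ and $T>0$, the Schrödinger operator $F_S(u)=S[V]\Psi$ belongs to $\mathcal C(A)$ for some $A=A(g,T)$. In particular, it obeys (8).*

**Analyticity.** The elementary estimate $\|S[V]\|\le e^{|g|T\|V\|_\infty}$ is not enough, because (6) must hold for all square-summable coefficients. We show instead that for bounded complex potentials,

$$
\|S[V_1+V_2]\|\le3\exp\big[C(1+\|V_1\|_\infty+\|V_2\|^2)\big]. \tag{14}
$$

The argument is Kato's smooth perturbation method [17], combined with the following estimate of Bourgain, Burq and Zworski [18, Sec. 2.2]. If $\Pi_I$ is the spectral projector of $H_0$ on $\mathbb T^2$ onto an interval of length $|I|\ge1$, then

$$
\|\Pi_If\|_{L^4}^2\le C|I|^{1/2}\|f\|^2,
$$

wherever $I$ is located. Functions independent of $x_2$ give the same bound on $\mathbb T^1$. We pass from this to a resolvent bound as in [18], keeping track of the size of the potential.

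Absorb $g$ into $V=V_1+V_2$, and write $V=\chi\theta\chi$ with $\chi=|V|^{1/2}$ and $|\theta|\le1$. By Hölder's inequality,

$$
\|\chi\Pi_I\chi\|=\|\chi\Pi_I\|^2\le\|V_1\|_\infty+C\|V_2\|\,|I|^{1/2}.
$$

For real $E$ and $\eta\ge1$, the spectral theorem gives

$$
|H_0-E-i\eta|^{-1}\le\sum_{k\ge0}\frac{2}{2^k\eta}\,\Pi_{[E-2^k\eta,\,E+2^k\eta]} .
$$

Consequently,

$$
\|\chi(H_0-E\mp i\eta)^{-1}\chi\|\le\big\|\chi|H_0-E-i\eta|^{-1}\chi\big\|
\le C\Big(\frac{\|V_1\|_\infty}{\eta}+\frac{\|V_2\|}{\sqrt\eta}\Big). \tag{15}
$$

Choose $\eta=C'(1+\|V_1\|_\infty+\|V_2\|^2)$, with $C'$ large enough that the right side is at most $\frac12$.

Let $U(t)=e^{-(\eta+iH_0)t}$. For $f\in L^2([0,T]\times\mathbb T^d)$, put $\phi(t)=\int_0^tU(t-s)\chi f(s)\,ds$ and define

$$
Xf=\chi\phi,\qquad X_{\rm out}f=\phi(T),\qquad (X_{\rm in}\Psi)(t)=\chi U(t)\Psi .
$$

Plancherel's theorem in time and (15) give $\|X\|\le\frac12$. Integrating

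$$
\partial_t\|\phi\|^2=-2\eta\|\phi\|^2+2\,\mathrm{Re}\langle\chi\phi,f\rangle
$$

gives $\|X_{\rm out}\|^2\le2\|X\|\le1$. The adjoint of $X_{\rm in}$ is $X_{\rm out}$ with $H_0\to-H_0$ and time reversed, so $\|X_{\rm in}\|\le1$ as well. The Dyson series reads

$$
e^{-\eta T}S[V]=U(T)+\sum_{k\ge1}(-i)^kX_{\rm out}\,\theta\,(X\theta)^{k-1}X_{\rm in}.
$$

Its norm is at most $3$, which proves (14).

On trigonometric polynomials, $S$ is entire, and (14) bounds it on $L^2$ balls. By Cauchy's estimate it is Lipschitz on such balls, so it extends to an entire function on $L^2$. For real $V\in L^2$, this extension agrees with (1). Indeed, the approximating Hamiltonians converge on their common domain $H^2\subset L^\infty$, and hence in the strong resolvent sense.

Finally, let $V_1$ collect the potential coefficients with $|z_j|>1$, and let $V_2$ collect the rest. Then $\|V_1\|_\infty+\|V_2\|^2\le\sqrt2\,\rho(z)$. Since $\|\Psi\|\le\sqrt2\,\|z\|$, the bound (6) follows. ∎

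**Sharp edges.** The indicator function of an interval has Fourier coefficients $O(1/|p|)$. Square wells and rectangular double slits therefore lie in $H^r$ for every $r<\frac12$. Take $\beta\ge1$ and exact labels. For any such potential and any smooth wave packet, the root-mean-square error is at most

$$
n^{-1/2+o(1)}\quad(d=1),\qquad n^{-1/4+o(1)}\quad(d=2).
$$

The height of the barrier affects only the subleading factor.

**Long-term predictions.** Let $r\le2$. For $\|V\|\le R$, the Sobolev inequality gives $\|gVf\|\le\frac12\|H_0f\|+C\|f\|$. Thus the conserved norm $\|(H_0+gV+i)f\|$ is equivalent to the $H^2$ norm, uniformly in $V$. Interpolating with the conserved $L^2$ norm shows that all trajectories starting in $\mathcal B$ stay in a ball $\|\Psi\|_\alpha\le R'$ for all time.

Let $P$ be the $L^2$ nearest-point projection onto this closed convex set, and iterate $\Psi_{k+1}=P\mathcal N(V,\Psi_k)$. Let $\mathsf e$ be the supremum of the one-step error over the test ball of radius $R+R'$. Its root mean square obeys the second bound in (8). Since $P$ is non-expansive and $S[V]$ is unitary, each step adds at most $\mathsf e$ to the error:

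$$
\|\Psi_k-S[V]^k\Psi_0\|\le k\,\mathsf e . \tag{16}
$$

This holds simultaneously for all $k$ and all $(V,\Psi_0)\in\mathcal B$.

**Unitarity and resolution.** By (16), the norm of $\Psi_k$ drifts by at most $k\mathsf e$. All errors above are measured in the continuum, and the lattice used to generate the labels enters only through $\delta_0$. For $r\le2$, truncating the outputs to $n$ modes adds only $O(n^{-\alpha})$, because the exact outputs are bounded in $H^r$.

## Optimality

A learner that already knows (1) needs no data, so a lower bound must refer to a class of possible targets. We use the class of Theorem 1.

**Theorem 3.** *Let $d=1,2$ and let $A$ be sufficiently large. For any learning algorithm, the worst-case errors over $F\in\mathcal C(A)$ and over admissible label errors satisfy*

$$
\mathcal E_{\rm test}\ge c\big(\epsilon^{\alpha/\beta}+\delta_0^{\alpha/\beta}\big),\qquad
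\mathcal E_{\sup}\ge n^{-o(1)}\big(\epsilon^{2\alpha/(2\beta+1)}+\delta_0^{\alpha/\beta}\big).
$$

*If the variances in (2) are replaced by the spectrum $\propto e^{-\mu^2|p|^2/2}$ of [1], then $\mathcal E_{\rm test}\ge c(\log n)^{-r/2}$ for any fixed $\delta>0$.*

It suffices to treat the contributions of $n^{-2\beta}$, $\delta^2/n$ and $\delta_0$ separately. We use two standard testing bounds [19]:

- Two hypotheses at Kullback–Leibler (KL) divergence at most $\frac12$ are confused with average probability at least $\frac14$.
- If $a$ is uniform on $\{\pm Y^{-1/2}\}^Y$ and neighboring vertices have divergence at most $\frac12$, every vertex-valued estimator obeys $\mathbb E\|\hat a-a\|^2\ge1$ (Assouad's lemma).

**Exact labels.** Take $F(u)=S[V]U\Psi$, where $U$ is a Haar-random unitary on the span of $e_1,\dots,e_{2n}$ and the identity on its complement. Let $\Pi$ project onto the part of this span orthogonal to all training wave functions. It has rank at least $n$.

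Replacing $U$ by $U(1-2\Pi)$ preserves both the labels and the Haar measure. It moves the output on $(V,\Psi)=(0,cn^{-\alpha}e_k)\in\mathcal B$ by $2cn^{-\alpha}\|\Pi e_k\|$. The average of $\|\Pi e_k\|^2$ over $k\le2n$ is at least $\frac12$. Hence $\mathcal E_{\rm test}\ge c'n^{-\alpha}$.

**Imperfect labels.** For $\|a\|\le1$ supported on potential coordinates, let $F_a(u)=e^{-ia\cdot u}F_S(u)$. These maps lie in $\mathcal C(A)$ for large $A$, and they are linear and unitary in $\Psi$. Take $\xi$ to be $\delta$ times a standard complex Gaussian in the direction of $F_S(u)$. Then

$$
\mathrm{KL}(a,a')=\frac n{\delta^2}\|F_a-F_{a'}\|_{(2)}^2\le\frac{Cn}{\delta^2}\sum_j(a_j-a_j')^2\sigma_j^2. \tag{17}
$$

Compare $a=0$ with the $j$-th unit vector. On the test input with $v_j=cj^{-\alpha}$ and $\Psi=c$, their outputs differ by at least $c'j^{-\alpha}$. Three choices of $j$ give three bounds.

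1. By (17), a suitable $j\asymp(n/\delta^2)^{1/(2\beta)}$ makes the divergence at most $\frac12$. This gives $\mathcal E_{\rm test}\ge c(\delta^2/n)^{\alpha/(2\beta)}$.
2. For the spectrum of [1], $j\asymp(\log n)^{d/2}$ already suffices. This gives the logarithmic bound.
3. For a suitable $j\asymp\delta_0^{-1/\beta}$, we have $\|F_a-F_0\|_{(4)}\le C\sigma_j\le\delta_0$. The solver error can then make the two datasets identical, so $\mathcal E_{\sup}\ge\mathcal E_{\rm test}\ge c\delta_0^{\alpha/\beta}$.

Next, let $a$ range over a hypercube on the $Y$ potential coordinates in $(3Y,6Y]$. Testing with $V\propto a-a'$ and $\Psi=c$ shows that

$$
\sup_{\mathcal B}\|F_a-F_{a'}\|\ge cY^{-\alpha}\|a-a'\|.
$$

By (17), neighbors have divergence at most $Cn\delta^{-2}Y^{-2\beta-1}$. Choose $Y\asymp(n/\delta^2)^{1/(2\beta+1)}$ to make this at most $\frac12$. Assouad's lemma, applied to the vertex whose operator is uniformly closest to $\mathcal N$, gives $\mathcal E_{\sup}\ge c(\delta^2/n)^{\alpha/(2\beta+1)}$.

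**Non-linearity as noise.** It remains to bound $\mathcal E_{\sup}$ for exact labels. Here a high-degree term that the data cannot resolve takes the place of noise.

Fix $k\ge2$, let constants depend on $k$, and set $D=\lceil(2n)^{1/k}\rceil$. Divide the first $kD$ variables $u_j/\sigma_j$ into vectors $x_1,\dots,x_k\in\mathbb R^D$. Define

$$
Z(u)=x_1\otimes\cdots\otimes x_k,\qquad Q(u)=s\,\langle\Gamma,Z(u)\rangle,\qquad s=cD^{-k\beta-1/2},
$$

where $\Gamma$ has independent standard Gaussian entries. A union bound over $\frac1{2k}$-nets of the $k$ unit spheres shows that $\Gamma$ has multilinear norm at most $C\sqrt D$, with probability $1-o(1)$. On that event, $|Q(z)|\le\|z\|^k/k!$ for all complex $z$ if $c$ is small. Then $F(u)=(a\cdot u+Q(u))e_1$ lies in $\mathcal C(A)$ whenever $\|a\|\le1$.

Given the training inputs, the $n$ values of $Q$ are jointly Gaussian, with covariance $\Sigma_{ii'}=s^2\langle Z_i,Z_{i'}\rangle$. Hence $(\Sigma^{-1})_{ii}=s^{-2}\|\Pi_iZ_i\|^{-2}$, where $\Pi_i$ projects onto the orthogonal complement of the other tensors. This projector is independent of $Z_i$ and has rank at least $D^k/2$.

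We bound $\|\Pi_iZ_i\|$ from below by revealing one factor at a time, in the spirit of [20]. Fix $\Pi_i$ and let $f_l=\mathbb E[\|\Pi_iZ_i\|^2\,|\,x_1,\dots,x_l]$. Then $f_0\ge D^k/2$, and $f_l=x_l^{\mathsf T}M_lx_l$, where $M_l\ge0$ depends only on the earlier factors and

$$
\operatorname{tr}M_l=f_{l-1},\qquad \|M_l\|\le D^{k-l}\prod_{l'<l}\|x_{l'}\|^2 .
$$

Except with probability $Ce^{-cD}$, all $\|x_l\|^2$ are at most $2D$, so that $\|M_l\|\le(2D)^{k-1}$. The lower-tail bound of [21, Lemma 1] implies

$$
\Pr\big(x^{\mathsf T}Mx\le\tfrac12\operatorname{tr}M\big)\le e^{-\operatorname{tr}M/(16\|M\|)}.
$$

By induction, $f_k\ge2^{-k-1}D^k$ except with probability $Ce^{-cD}$. A union bound over $i$ gives, with probability $1-o(1)$,

$$
\operatorname{tr}\Sigma^{-1}\le Cs^{-2}\le Cn^{2\beta+1/k}.
$$

Now place the hypercube for $a$ on the coordinates in $(Y,2Y]$, where $Y=\lceil C'n^{(2\beta+1/k)/(2\beta+1)}\rceil>kD$. These coordinates are independent of $\Sigma$. Conditionally on tensors satisfying the last bound, the divergence between vertices differing at $j$ is $2\sigma_j^2\operatorname{tr}\Sigma^{-1}/Y$. This is at most $\frac12$ for large $C'$.

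Assouad's lemma gives $\mathbb E\|\hat a-a\|^2\ge1-o(1)$. Discarding the inadmissible $\Gamma$ changes this by $o(1)$, because the loss is at most $4$. On test inputs supported in $(Y,2Y]$, the term $Q$ vanishes, so the closest-vertex argument gives $\mathcal E_{\sup}\ge cY^{-\alpha}$. Since $k$ is arbitrary, $\mathcal E_{\sup}\ge n^{-2\alpha\beta/(2\beta+1)-o(1)}$. ∎

## Discussion

Gaussian noise is enough to learn quantum scattering in one and two dimensions, including scattering off discontinuous potentials. For any test distribution on a Sobolev ball, learning the dependence on the potential from random data has the same exponent as learning one fixed potential from chosen queries [5]. The training spectrum matters. With noisy labels, the spectrum of [1] requires exponentially many samples in the worst case, while a power law requires polynomially many.

The result also bears on the question in [1] of whether data from easy problems can teach hard ones. The training potentials can be as weak as desired, and perturbation theory around the free particle suffices for the labels. Keeping $k$ terms of the Dyson series leaves an error of at most $(|g|T\|V\|_\infty)^k\|\Psi\|/k!$. For $\beta>1$, Minkowski's inequality gives $(\mathbb E\|V\|_\infty^p)^{1/p}\le C\sqrt p$, and so $\delta_0\le(C/\sqrt k)^k$. An order $k=O(\log n/\log\log n)$ therefore preserves the exact-data rates.

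Our guarantees concern the operator (3) trained by (5), and not the particular network and optimizer of [1]. They are asymptotic: the $o(1)$ decays slowly, and the constants grow with the coupling and with $R/\sigma$. We make no claim about accuracy or speed at the sample sizes used in [1].

For $d\ge3$, rescale the coordinates by $j^\vartheta$ with $\frac12<\vartheta<\alpha$. The new $\ell^2$ norm controls $\|V\|_\infty$, so Theorem 1 applies with $\alpha-\vartheta$ and $\beta-\vartheta$. This covers $r>d/2$. Sharp edges in three dimensions would need a replacement for (14), which we leave open.
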